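\documentclass[12pt, a4paper]{article}
\usepackage[hmargin=2.5cm, vmargin=2cm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\TLF}{topologically locally finite}
\newcommand{\CAT}[1]{\mathsf{CAT}(#1)}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\LF}{Rad_{\mathscr{L\!F}}}

\begin{document}

\title{Limits of conjugates and amenable subgroups of totally disconnected $\CAT0$ groups}
\author{Claude}
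\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a totally disconnected group $G$ with a continuous, proper and cocompact action on a locally compact
Hadamard space. We give a short proof of Caprace's theorem describing the closed amenable subgroups of $G$. The
point is that every such subgroup has a limit of conjugates which stabilizes a flat. The refined boundary is not
used, and the Adams--Ballmann theorem is reproved in one page by an averaging argument.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{AMS classification numbers: 20F65; 22D05, 43A07.}%
\footnotetext{\emph{Keywords}: amenable group, Hadamard space, totally disconnected group, barycentre.}}

\section{Introduction}

Amenability is an analytic property, but in the presence of non-positive curvature it tends to have an algebraic
meaning. For totally disconnected groups this meaning was found by P.-E.~Caprace \cite{Ca09}, and it involves the
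following notion. A subgroup of a locally compact group $H$ is \textbf{\TLF{}} if each of its finite subsets lies
in a compact subgroup of $H$. The largest normal subgroup of $H$ with this property is the \textbf{LF-radical}
$\LF(H)$. It exists by work of V.~Platonov \cite{Pl65}; in our situation it will be exhibited directly.

\medskip
By a Hadamard space we mean a complete $\CAT0$ space. The aim of this note is a simple proof of the main theorem
of \cite{Ca09}:

\begin{thm}[Caprace]\label{thm:main}
Suppose that a totally disconnected group $G$ has a continuous, proper and cocompact isometric action on a
locally compact Hadamard space $X$. For a closed subgroup $H<G$, the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is amenable;
\item[(ii)] $\LF(H)$ is an open subgroup of $H$, and $H/\LF(H)$ is virtually abelian.
\end{itemize}
\end{thm}

The proof also identifies the quotient:

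\begin{cor}\label{cor:cryst}
If these conditions hold, then $H/\LF(H)$ is isomorphic to a discrete cocompact group of isometries of some flat
of $X$. In particular it is finitely generated.
\end{cor}

The proof in \cite{Ca09} starts from the theorem of S.~Adams and W.~Ballmann \cite{AB98}, by which $H$ stabilizes
a flat or fixes a point $\xi$ at infinity. In the second case one passes to a transverse space $X_\xi$ and
repeats, which leads to the refined boundary of $X$. The action on a transverse space need not be proper. For
this reason the flats met on the way are handled with the help of Busemann characters, a gap in the set of
translation lengths, a theorem of Montgomery--Zippin and the Tits alternative. The Adams--Ballmann theorem and
the refined boundary also underlie the later results of Caprace--Lytchak \cite{CL10} on cell complexes and of
Caprace--Monod \cite{CM13} on groups which need not be totally disconnected.

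We keep the space $X$ and the proper action of $G$ fixed, and move the embedding of $H$ instead. Call a map
$\rho : H \to G$ a \textbf{limit of conjugates} if it lies in the closure of the set of maps $h \mapsto ghg\inv$,
$g \in G$, for the topology of pointwise convergence. Such a map is a homomorphism, though possibly a
discontinuous one. Our geometric result is the following:

\begin{thm}\label{thm:flat}
Let $X$ and $G$ be as in Theorem~\ref{thm:main}, let $H<G$ be closed and amenable, and let $U$ be a compact open
subgroup of $H$. There is a limit of conjugates $\rho : H \to G$ such that $\rho(H)$ stabilizes a flat of $X$ and
$\rho(U)$ fixes a point of $X$.
\end{thm}

For instance, if $H$ is the upper triangular subgroup of $\mathrm{SL}_2(\mathbb{Q}_p)$, acting on the
Bruhat--Tits tree, one can take $\rho(h)$ to be the diagonal part of $h$. Theorem~\ref{thm:flat} takes the place
of the statement on the refined boundary \cite[Th.~1.4]{Ca09}, which we neither use nor reprove.
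Theorem~\ref{thm:main} follows from it at once: since $G$ acts properly, the action on the flat is discrete, and
its kernel turns out to be $\LF(H)$. Apart from textbook facts on $\CAT0$ spaces and amenability, we only quote
the classical theorems of van Dantzig and Bieberbach. In particular the Adams--Ballmann theorem is proved in
Sect.~\ref{sect:AB}; a reader who prefers to quote it may skip that section.

\medskip
Several of the ideas are borrowed. Conjugating a finite set into a compact open subgroup is the mechanism of
\cite[Lem.~3.2]{Ca09}, and Lemma~\ref{lem:proper} below is a variant of \cite[Lem.~3.1 and~3.4]{Ca09}. The
closest precedent for Sect.~\ref{sect:limits} is \cite[\S3]{CM13}, where limits along a ray are used to lift
transverse spaces back into $X$. Iterated ultralimits along rays also appear in \cite[\S2.1]{HIJKW}, for finitely
generated groups. In reductive groups, limits of conjugates produce the semisimplification of a representation,
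see \cite{Pa11}. A maximal flat and its parallel set are used in a similar way in \cite[Prop.~3.15]{CM09}. In
Sect.~\ref{sect:AB}, the reduction to a minimal set and the splitting of its Euclidean factor follow \cite{AB98,
CL10}. Those papers then study affine functions. We average the retractions towards points at infinity instead,
and we know of no earlier occurrence of that argument.

\section{On totally disconnected groups, flats and parallel sets}

All actions on metric spaces are isometric. A locally compact Hadamard space is proper \cite[I.3.7]{BH99}. An
action of $G$ on such a space is \textbf{proper} if the sets $\{g \in G \mid d(g.x,y) \leq R\}$ are compact; a
group with a continuous proper action is therefore locally compact. A \textbf{flat} is a subset isometric to
$\R^k$ for some $k \geq 0$, and two flats are \textbf{parallel} if their Hausdorff distance is finite.

We freely use the convexity of the metric, the $1$--Lipschitz projection onto a closed convex set, the convexity
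of the distance to such a set, and circumcentres \cite[II.2]{BH99}. Note that a bounded convex function on
$[0,\infty)$ is non-increasing. We also need the following standard facts, in which $X$ is a proper Hadamard
space.

\begin{itemize}
\item[(A)] \emph{Euclidean factor} \cite[II.6.15]{BH99}. There is a splitting $X = E \times X'$, with $E$ a
Euclidean space, such that every isometry of $X$ is a product of isometries of the factors, and every isometry
with constant displacement function is a translation of $E$ times the identity of $X'$.

\item[(B)] \emph{Parallel sets.} The union of the flats parallel to a given flat $F$ is closed and convex. It
splits as $F \times Y$, with $Y$ a proper Hadamard space, and the flats parallel to $F$ are the sets $F \times
\{y\}$. (For lines this is \cite[II.2.14]{BH99}, and the general case follows by induction on $\dim F$; see also
\cite[\S2.3]{KL97}.) An isometry of $X$ which maps $F$ to a parallel flat permutes these sets, and hence acts on
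$F \times Y$ as a product of isometries of the factors \cite[I.5.3]{BH99}.

\item[(C)] \emph{Bieberbach's theorem} \cite[\S5.4]{Ra06}. A discrete group of isometries of a Euclidean space
stabilizes an affine subspace $Q$, and has a finite index subgroup isomorphic to $\Z^{\dim Q}$ which acts on $Q$
as a lattice of translations.
\end{itemize}

A locally compact group is \textbf{amenable} if each of its continuous affine actions on a nonempty compact
convex subset of a locally convex space has a fixed point. Compact groups and abelian groups are amenable,
amenability is preserved by extensions, and an amenable group acting continuously on a nonempty compact space
preserves a probability measure \cite[App.~G]{BHV08}.

By van Dantzig's theorem, every identity neighbourhood of a totally disconnected locally compact group contains a
compact open subgroup. Total disconnectedness enters through this fact only, mainly in the following lemma.

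\begin{lem}\label{lem:proper}
Let a totally disconnected group $G$ act continuously and properly on a proper Hadamard space $X$.
\begin{itemize}
\item[(i)] For each $x \in X$, the stabilizer $G_x$ lies in a compact open subgroup of $G$.
\item[(ii)] For each flat $F \subset X$, the stabilizer of $F$ in $G$ has discrete image in $\Isom(F)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Let $V<G$ be compact open. As $G_x$ is compact, $V$ has finitely many conjugates under $G_x$. Their
intersection $V'$ is compact, open and normalized by $G_x$, so $G_xV'$ is a compact open subgroup.

\medskip\noindent
(ii). The stabilizer $L$ of $F$ is closed in $G$. The Lie group $\Isom(F)$ has an identity neighbourhood
containing no nontrivial subgroup, and some compact open subgroup of $L$ is mapped into it. Hence the kernel
$L_0$ of $L \to \Isom(F)$ is open in $L$. For $x \in F$, the compact set $\{g \in L \mid d(g.x,x) \leq 1\}$ thus
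meets only finitely many cosets of $L_0$, and the claim follows.
\end{proof}

\section{On barycentres and the Adams--Ballmann theorem}\label{sect:AB}

Let $\mu$ be a probability measure on a compact metrizable space $\Omega$, and let $u$ be a continuous map from
$\Omega$ to a Hadamard space $Z$. The strongly convex function $z \mapsto \int d(z,u(\xi))^2\,d\mu(\xi)$ has a
unique minimizer, the \textbf{barycentre} $\bary(u)$. It depends only on the measure $u_*\mu$, and is equivariant
under isometries. For this and the next lemma, which is well known, see \cite[\S4 and \S6]{St03}.

\begin{lem}\label{lem:bar}
Let $u, v : \Omega \to Z$ be continuous, and let $f : Z \to \R$ be continuous and convex. Then
$$f(\bary(u)) \leq \int f \circ u \,d\mu \qquad \text{and} \qquad
d(\bary(u),\bary(v)) \leq \int d(u(\xi),v(\xi))\,d\mu(\xi).$$
\end{lem}

\begin{proof}
A closed convex set containing the image of a map contains its barycentre, because projecting onto that set does
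not increase the function being minimized. In a product, barycentres are computed factor by factor. These two
remarks, applied to the map $(u, f\circ u)$ and to the epigraph of $f$ in $Z \times \R$, give the first
inequality. The second one is the first one for the convex function $d$ on $Z \times Z$.
\end{proof}

We can now prove the theorem of \cite{AB98}. The continuity hypothesis is weakened to suit limits of conjugates.
This is harmless: the statement also follows by applying \cite{AB98} to the set $Y_c$ defined in the proof.

\begin{prop}\label{prop:AB}
Let an amenable locally compact group $H$ act on a proper Hadamard space $Y$, and assume that the orbit map $h
\mapsto h.o$ is continuous for some $o \in Y$. If $H$ fixes no point of $\bd Y$, then it stabilizes a flat of
$Y$.
\end{prop}

\begin{proof}
\emph{Step 1: a minimal set.} The set
$$K = \{y \in Y \mid d(h.y,y) \leq d(h.o,o) \text{ for all } h \in H\}$$
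is closed and convex. It is compact, since otherwise it would contain a ray, whose endpoint would be fixed by
$H$. Every nonempty closed convex $H$--invariant set meets $K$, because the projection of $o$ onto it belongs to
$K$. By compactness and Zorn's lemma there is a minimal such set $Z$.

Let $Y_c$ be the set of points $y$ such that $d(h.y,y) \to 0$ as $h \to 1$. It is closed, convex and
$H$--invariant, and it contains $K$. By minimality $Z \subset Y_c$, so $H$ acts continuously on $Z$.

Write $Z = E \times Z'$ as in (A). If $Z'$ is bounded, with circumcentre $c$, then $H$ stabilizes the flat $E
\times \{c\}$. We assume that $Z'$ is unbounded and derive a contradiction. The compact set $\Omega = \bd Z'
\subset \bd Z$ is then nonempty, so it carries an $H$--invariant probability measure $\mu$.

\medskip\noindent
\emph{Step 2: averaging.} For $\xi \in \Omega$ and $z \in Z$, let $\phi_\xi(z)$ be the point at distance $1$ from
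$z$ on the ray from $z$ to $\xi$. This point depends continuously on $\xi$. Each map $\phi_\xi$ is
$1$--Lipschitz, and $h.\phi_\xi(z) = \phi_{h.\xi}(h.z)$ for $h \in H$. Define $T : Z \to Z$ by
$$T(z) = \bary\big(\xi \mapsto \phi_\xi(z)\big).$$
Since $\mu$ is invariant, $T$ commutes with $H$. By Lemma~\ref{lem:bar}, for all $z,w \in Z$ we have
\begin{equation}\label{eq:T}
d(T(z),T(w)) \leq \int d(\phi_\xi(z),\phi_\xi(w))\,d\mu(\xi) \leq d(z,w).
\end{equation}
It follows that $T$ maps the compact convex set $K \cap Z$ to itself.

Hence $T$ has a fixed point, by the following classical argument. Pick $p \in K \cap Z$. For $0<t<1$, send $z$ to
the point of $[p,T(z)]$ at distance $t\,d(p,T(z))$ from $p$. This is a $t$--Lipschitz self-map of $K \cap Z$, and
its fixed point $z_t$ satisfies $d(z_t,T(z_t)) \leq (1-t)\diam K$. Any cluster point of $z_t$ as $t \to 1$ is
fixed by $T$.

The fixed point set of $T$ is closed and $H$--invariant. It is convex because $T$ is $1$--Lipschitz and geodesics
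are unique. By minimality, $T$ is the identity of $Z$.

\medskip\noindent
\emph{Step 3: a translation.} Fix $\eta$ in the support of $\mu$. As $T$ is the identity, equality holds
throughout \eqref{eq:T}. The integrand is continuous and at most $d(z,w)$, so it equals $d(z,w)$ at $\eta$. Thus
$\phi_\eta$ is an isometric embedding, and $\phi_\eta(Z)$ is closed and convex.

Let $\delta$ be the distance to $\phi_\eta(Z)$. This function is convex and bounded by $1$, so it is
non-increasing along rays. Hence $\delta(\phi_\xi(z)) \leq \delta(z)$ for all $\xi$ and $z$. On the other hand,
Lemma~\ref{lem:bar} gives
$$\delta(z) = \delta(T(z)) \leq \int \delta(\phi_\xi(z))\,d\mu(\xi).$$
Again the integrand must equal $\delta(z)$ at $\eta$, so that $\delta(z) = \delta(\phi_\eta(z)) = 0$. Therefore
$\phi_\eta$ is surjective.

We have shown that $\phi_\eta$ is an isometry of $Z$ which moves every point by $1$. Since $\eta \in \bd Z'$, it
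does not change the $E$--coordinate. This contradicts (A).
\end{proof}

\section{Limits of conjugates: admissible pairs}\label{sect:limits}

Let $X$, $G$, $H$ and $U$ be as in Theorem~\ref{thm:flat}. A pair $(\rho,F)$, made of a limit of conjugates $\rho
: H \to G$ and a flat $F \subset X$, is called \textbf{admissible} if $\rho(U)$ fixes a point of $X$ and
$\rho(h).F$ is parallel to $F$ for every $h \in H$. For example, the inclusion of $H$ and any point of $X$ form
an admissible pair.

Given an admissible pair, let $F \times Y$ be the parallel set of $F$. By (B), the homomorphism $\rho$ induces
actions of $H$ on $F$ and on $Y$, which we write as
$$\rho(h).(v,y) = (h.v,h.y).$$
Projecting a fixed point of $\rho(U)$ onto $F \times Y$, we obtain a point $(v_0,y_0)$ fixed by $\rho(U)$. In
particular the orbit map of $y_0$ is locally constant, hence continuous.

\begin{lem}\label{lem:step}
If $H$ fixes a point of $\bd Y$, then there is an admissible pair $(\rho',F')$ with $\dim F' = \dim F + 1$.
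\end{lem}

\begin{proof}
Let $r : [0,\infty) \to Y$ be the ray from $y_0$ to the fixed point. The rays $r$ and $h.r$ are asymptotic, so
\begin{equation}\label{eq:ray}
d(h.r(t),r(t)) \leq d(h.y_0,y_0) \qquad \text{for all } h \in H \text{ and } t \geq 0.
\end{equation}
By cocompactness there are $g_n \in G$ such that the sequence $x_n = g_n.(v_0,r(n))$ is bounded. For $h \in H$,
the distance from $x_n$ to $g_n\rho(h)g_n\inv.x_n$ is bounded in $n$ by \eqref{eq:ray}. As the action is proper,
the elements $g_n\rho(h)g_n\inv$ stay in a compact subset of $G$. Fixing a non-principal ultrafilter $\omega$ on
$\N$, we may therefore define
$$\rho'(h) = \lim_\omega \, g_n\rho(h)g_n\inv \qquad \text{and} \qquad
\iota(v,t) = \lim_\omega \, g_n.(v,r(n+t))$$
for $h \in H$ and $(v,t) \in F \times \R$; the second sequence is defined for large $n$ and is bounded.

The set of limits of conjugates is closed and invariant under conjugation by $G$, so it contains $\rho'$. The map
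$\iota : F \times \R \to X$ is an isometric embedding, so its image $F'$ is a flat of dimension $\dim F+1$. By
continuity of the $G$--action and \eqref{eq:ray},
$$d\big(\rho'(h).\iota(v,t),\, \iota(h.v,t)\big) = \lim_\omega \, d\big(h.r(n+t),r(n+t)\big) \leq d(h.y_0,y_0).$$
This shows that $\rho'(h).F'$ is parallel to $F'$ for every $h \in H$, and that $\rho'(U)$ fixes $\iota(v_0,0)$.
\end{proof}

\section{The structure of closed amenable subgroups}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flat}}]
The dimension of the flats of $X$ is bounded. Indeed, by cocompactness there is a compact ball in which every
$k$--dimensional flat yields, after translation by $G$, a set of $k$ points at mutual distance $\sqrt2$.

We may thus choose an admissible pair $(\rho,F)$ with $\dim F$ maximal. Let $F \times Y$ be the parallel set of
$F$. By Lemma~\ref{lem:step}, the group $H$ fixes no point of $\bd Y$. By Proposition~\ref{prop:AB}, applied with
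$o = y_0$, it stabilizes a flat $F_1 \subset Y$. Then $\rho(H)$ stabilizes the flat $F \times F_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cryst}}]
Assume (ii). Let $\LF(H)$ act continuously and affinely on a nonempty compact convex set. Any finitely many of
its elements lie in a compact subgroup of $\LF(H)$, and so have a common fixed point. By compactness there is a
global fixed point. Thus $\LF(H)$ is amenable. The discrete virtually abelian group $H/\LF(H)$ is amenable too,
and (i) follows.

\medskip
Assume (i). Choose a compact open subgroup $U<H$, let $\rho$ be given by Theorem~\ref{thm:flat}, and let $F$ be a
$\rho(H)$--invariant flat of minimal dimension. Denote by $\Gamma$ the image of the resulting homomorphism $H \to
\Isom(F)$, and by $N$ its kernel. The group $\Gamma$ is discrete by Lemma~\ref{lem:proper}(ii), and it stabilizes
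no proper affine subspace of $F$. By (C), it contains a lattice of translations of $F$ with finite index. So
$H/N \cong \Gamma$ is virtually abelian, and $\Gamma$ is cocompact on $F$. It remains to prove that $N$ is open
and that $N = \LF(H)$. Projecting onto $F$, we find a point $x \in F$ fixed by $\rho(U)$.

\medskip\noindent
\emph{$N$ is open.} The affine span of the orbit $\rho(H).x$ is invariant, hence equal to $F$. Thus $F$ is
spanned by finitely many points $\rho(h_i).x$, and $N$ contains the open subgroup $\bigcap_i h_iUh_i\inv$.

\medskip\noindent
\emph{$N$ is \TLF{}.} By Lemma~\ref{lem:proper}(i), the group $\rho(N) \subset G_x$ lies in a compact open
subgroup $W$ of $G$. Let $S \subset N$ be finite. The maps $H \to G$ which send $S$ into $W$ form an open
neighbourhood of $\rho$. Since $\rho$ is a limit of conjugates, there is $g \in G$ with $gSg\inv \subset W$.
Hence $S$ lies in $H \cap g\inv Wg$, which is a compact subgroup because $H$ is closed.

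\medskip\noindent
\emph{$N$ contains every normal \TLF{} subgroup $M$ of $H$.} As $N$ is open, compact subgroups of $H$ have finite
image in $\Gamma$. The image of $M$ in $\Gamma$ is therefore a torsion group. It meets the lattice of
translations trivially, so it is finite, and its fixed points in $F$ form a nonempty affine subspace. This
subspace is $\Gamma$--invariant because $M$ is normal, so it is all of $F$. Hence $M \subset N$.

\medskip
Thus $N = \LF(H)$, which proves (ii) and the corollary.
\end{proof}

{\small
\begin{thebibliography}{HIJKW26}

\bibitem[AB98]{AB98} S.~Adams and W.~Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann.
\textbf{312} (1998), 183--195.

\bibitem[BHV08]{BHV08} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge
University Press, 2008.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren
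Math. Wiss. 319, Springer, 1999.

\bibitem[Ca09]{Ca09} P.-E.~Caprace, \emph{Amenable groups and Hadamard spaces with a totally disconnected
isometry group}, Comment. Math. Helv. \textbf{84} (2009), 437--455. Numbering as in the version of May 2007,
arXiv:0705.1980.

\bibitem[CL10]{CL10} P.-E.~Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math.
Ann. \textbf{346} (2010), 1--21.

\bibitem[CM09]{CM09} P.-E.~Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: discrete
subgroups}, J. Topol. \textbf{2} (2009), 701--746.

\bibitem[CM13]{CM13} P.-E.~Caprace and N.~Monod, \emph{Fixed points and amenability in non-positive curvature},
Math. Ann. \textbf{356} (2013), 1303--1337.

\bibitem[HIJKW26]{HIJKW} J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, \emph{Torsion subgroups and fixed-point
rigidity in CAT(0) geometry}, preprint (2026), arXiv:2603.26158.

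\bibitem[KL97]{KL97} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and
Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem[Pa11]{Pa11} A.~Parreau, \emph{Espaces de repr\'esentations compl\`etement r\'eductibles}, J. Lond. Math.
Soc. (2) \textbf{83} (2011), 545--562.

\bibitem[Pl65]{Pl65} V.~P.~Platonov, \emph{Locally projectively nilpotent radicals in topological groups}, Dokl.
Akad. Nauk BSSR \textbf{9} (1965), 573--577.

\bibitem[Ra06]{Ra06} J.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, second edition, Graduate Texts in
Math. 149, Springer, 2006.

\bibitem[St03]{St03} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp.
Math. \textbf{338} (2003), 357--390.

\end{thebibliography}
}

\end{document}
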